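\documentclass[12pt]{article}

\usepackage{amssymb, amsmath}
\usepackage{amsthm}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{step}{Step}

\title{A short solution of the Dynkin--Lamperti problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a distribution on $[0,\infty)$ with tail $\overline F$ and renewal
function $U$. Kevei recently showed that if $\overline F(x) U(x)$ has a
positive limit, then $\overline F$ is regularly varying. We give a shorter
proof, which needs no selection principle, limit equation or uniqueness
theorem. It consists of one lower bound and two upper bounds for the
integrated renewal function.
\end{abstract}

\section{Introduction and the result}

Consider a random walk $S_0 = 0$, $S_n = X_1 + \dots + X_n$, whose steps are
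independent copies of a random variable $X \geq 0$ with distribution
function $F$. The tail, the truncated mean and the renewal function are
\[
\overline F(x) = 1 - F(x), \qquad
m(x) = \int_0^x \overline F(y) \, \dd y, \qquad
U(x) = \sum_{n=0}^\infty F^{*n}(x).
\]
For $\alpha \in [0,1)$ write
\[
c_\alpha = \frac{1}{\Gamma(1-\alpha) \Gamma(1+\alpha)}.
\]
Thus $c_0 = 1$, $c_\alpha = \sin(\pi\alpha)/(\pi\alpha)$ for $\alpha > 0$,
and $c_\alpha$ is strictly decreasing in $\alpha$.

By the Dynkin--Lamperti theorem \cite[Theorem 8.6.3]{BGT}, the spent and
residual lifetimes at time $x$, divided by $x$, have nondegenerate limit laws
exactly when $\overline F$ is regularly varying with an index
$-\alpha \in (-1,0)$. In that case $\overline F(x) U(x) \to c_\alpha$. The
question of whether this limit relation in turn forces regular variation is
known as the Dynkin--Lamperti problem \cite[Section 8.6.3]{BGT}.
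Kevei \cite{Kevei} answered it as follows.

\begin{theorem}
If
\begin{equation} \label{eq:hyp}
\overline F(x) U(x) \to c \in (0,\infty) \quad \text{as } x \to \infty,
\end{equation}
then $c \leq 1$, and $\overline F$ is regularly varying with index $-\alpha$,
where $\alpha$ is the unique number in $[0,1)$ with $c_\alpha = c$.
\end{theorem}

The proof in \cite{Kevei}, the only earlier one we know of, treats $c = 1$
separately. For $c < 1$ it takes subsequential limits of the rescaled tail,
shows that they are continuous and solve a singular renewal equation at every
point, and proves a comparison principle for that equation. The solutions are
then identified through a second subsequential limit.

We work with $\overline F$ and $U$ directly, and treat all values of $c$
together. The index is \emph{defined} by
\begin{equation} \label{eq:alpha}
1 - \alpha = \limsup_{x \to \infty} \frac{x \overline F(x)}{m(x)},
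\end{equation}
and the relation $c = c_\alpha$ comes out at the end. Expanding a square
gives a lower bound for the integral of $U$, which can be attained only if
$U$ is close to a power (Step~\ref{st:lower}). A first upper bound
(Step~\ref{st:upper1}) shows that it is attained along a sequence realizing
\eqref{eq:alpha}, and this yields $c = c_\alpha$. A second upper bound
(Step~\ref{st:upper2}) then shows that it is attained along every sequence.

Several ingredients are borrowed. Step~\ref{st:basic} is standard, the bound
on $mU$ being Erickson's \cite{Erickson}. Estimates of this kind, and the
integration of $m'/m$ in Step~\ref{st:order}, are also used in \cite{Kevei}.
The rest of Step~\ref{st:order} is the usual argument for stochastic
ordering. Step~\ref{st:lower} rests on a weighted form of
$a + a^{-1} \geq 2$, the inequality behind Totik's proof for $c=1$ in
\cite[Step 2]{Kevei}. Steps~\ref{st:upper1} and~\ref{st:upper2} use the
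classical exchangeability identity for $S_n$ and Abel's inversion,
respectively. Both convolve the renewal equation with a second renewal
function, as does \cite[Step 5]{Kevei}. Finally, the ratio in
\eqref{eq:alpha} is that of Karamata's theorem, and rescaling along an
extremal sequence is a familiar device in Mercerian theory; see Drasin and
Shea \cite{DS}, \cite[Chapter 5]{BGT} and \cite[Step 7]{Kevei}.
The proof below does not rely on any result from these works.

\section{Proof}

We assume \eqref{eq:hyp} throughout, and define $\alpha$ by \eqref{eq:alpha}.
Note that $\overline F$ is positive everywhere, so $S_n \to \infty$ almost
surely and $U$ is finite. All $o(1)$ terms refer to $x \to \infty$.

\begin{step} \label{st:basic}
We have $c \leq 1$, $\alpha \in [0,1)$, and for all $x > 0$
\begin{equation} \label{eq:basic}
\overline F(x) U(x) \leq 1, \qquad
\int_0^x \overline F(y) U(x-y) \, \dd y = x, \qquad
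m(x) U(x) \leq 2x.
\end{equation}
\end{step}

\begin{proof}
The walk crosses each level $x \geq 0$ exactly once, so
\begin{equation} \label{eq:renewal}
\int_{[0,x]} \overline F(x-y) \, \dd U(y)
= \sum_{n=0}^\infty \p(S_n \leq x < S_{n+1}) = 1.
\end{equation}
The first relation in \eqref{eq:basic}, and with it $c \leq 1$, follows by
monotonicity. The second follows by integration. Using it at $2x$, we get
$2x \geq \int_0^x \overline F(y) U(2x-y) \, \dd y \geq m(x) U(x)$. Hence
$\overline F(x) U(x)/2 \leq x \overline F(x)/m(x) \leq 1$, and
$c/2 \leq 1 - \alpha \leq 1$.
\end{proof}

For $x > 0$ and $t \in [0,1]$ set
\[
f_x(t) = \frac{x}{(1-\alpha) m(x)} \, \overline F(xt), \qquad
u_x(t) = \frac{(1-\alpha) m(x)}{x} \, U(xt).
\]
Our goal is to prove that $f_x(t) \to t^{-\alpha}$ and
$u_x(t) \to c t^\alpha$. The function $f_x$ is nonincreasing, $u_x$ is
nondecreasing, and
\begin{equation} \label{eq:mass}
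\int_0^1 f_x(t) \, \dd t = \frac{1}{1-\alpha} = \int_0^1 t^{-\alpha} \, \dd t.
\end{equation}
In this notation \eqref{eq:hyp} and \eqref{eq:basic} give, for
$s, t \in (0,1]$,
\begin{gather}
0 < u_x(t) \leq 2, \qquad f_x(t) u_x(t) \leq 1, \qquad
\lim_{x \to \infty} f_x(t) u_x(t) = c, \label{eq:product} \\
\int_0^s f_x(t) u_x(s-t) \, \dd t = s. \label{eq:conv}
\end{gather}

We first show that, up to a small error, the mass of $f_x$ lies to the left
of the mass of $t^{-\alpha}$.

\begin{step} \label{st:order}
There are numbers $\delta_x \to 0$ such that every nonincreasing function
$g \colon [0,1] \to [0,2]$ satisfies
\[
\int_0^1 g(t) t^{-\alpha} \, \dd t \leq \int_0^1 g(t) f_x(t) \, \dd t + \delta_x.
\]
\end{step}

\begin{proof}
Put
\[
D_x(s) = \int_0^s \big( t^{-\alpha} - f_x(t) \big) \, \dd t
= \frac{1}{1-\alpha} \left( s^{1-\alpha} - \frac{m(xs)}{m(x)} \right)
\]
and $\delta_x = 2 \max_{[0,1]} D_x \geq 0$. The claimed inequality holds
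because $g(t) = \int_0^2 \mathbf{1}\{ g(t) > v \} \, \dd v$, and each
nonempty set $\{ g > v \}$ is an interval starting at $0$.

Given $\varepsilon > 0$, use \eqref{eq:alpha} to find $x_0 > 0$ with
\begin{equation} \label{eq:eps}
y \overline F(y) \leq (1 - \alpha + \varepsilon) m(y), \quad y \geq x_0.
\end{equation}
If $xs \geq x_0$, then integrating $(\log m)' = \overline F/m$ over $[xs,x]$
gives $m(xs)/m(x) \geq s^{1-\alpha+\varepsilon}$, and so
\[
(1-\alpha) D_x(s) \leq s^{1-\alpha} (1 - s^\varepsilon)
\leq \varepsilon s^{1-\alpha} \log \frac{1}{s}
\leq \frac{\varepsilon}{1-\alpha}.
\]
If $xs < x_0$, then $(1-\alpha) D_x(s) \leq (x_0/x)^{1-\alpha}$.
Hence $\delta_x \to 0$.
\end{proof}

The next three steps estimate the area
\[
A(x) = \int_0^1 u_x(t) \, \dd t.
\]

\begin{step} \label{st:lower}
We have
\[
A(x) \geq \frac{c}{1+\alpha}
+ \frac{1}{2} \int_0^1 \big( u_x(t) - c t^\alpha \big)^2 \, \dd t + o(1).
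\]
\end{step}

\begin{proof}
Step~\ref{st:order} with $g(t) = 1 - t^{2\alpha}$, together with
\eqref{eq:mass}, gives
\[
\int_0^1 t^{2\alpha} f_x(t) \, \dd t \leq \frac{1}{1+\alpha} + \delta_x.
\]
Also, $\int_0^1 | f_x u_x - c | \, \dd t \to 0$ by \eqref{eq:product} and
bounded convergence. Since $u_x$ is uniformly bounded, it follows that
\[
\begin{split}
\int_0^1 f_x \, (u_x - c t^\alpha)^2 \, \dd t
& = \int_0^1 f_x u_x \, (u_x - 2 c t^\alpha) \, \dd t
+ c^2 \int_0^1 t^{2\alpha} f_x \, \dd t \\
& \leq c A(x) - \frac{2c^2}{1+\alpha} + \frac{c^2}{1+\alpha} + o(1).
\end{split}
\]
On the left use $f_x(t) \geq f_x(1) \geq f_x(1) u_x(1)/2 = c/2 + o(1)$,
and divide by $c$.
\end{proof}

\begin{step} \label{st:upper1}
We have
\[
A(x) \leq \frac{u_x(1)}{1+\alpha} + o(1).
\]
\end{step}

\begin{proof}
Write $(h * G)(x) = \int_{[0,x]} h(x-y) \, \dd G(y)$, and let
\[
R = U * U = \sum_{n=1}^\infty n F^{*(n-1)}, \qquad
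W(x) = \int_0^x U(y) \, \dd y.
\]
By \eqref{eq:renewal}, $\overline F * R = U$, and integration gives
$m * R = W$. Next, let $\mu(y) = \E[X; X \leq y] = m(y) - y \overline F(y)$.
As $X_1, \dots, X_n$ are exchangeable,
\[
\begin{split}
(\mu * R)(x) & = \sum_{n=1}^\infty n \, \E[X_n; S_n \leq x]
= \sum_{n=1}^\infty \E[S_n; S_n \leq x] \\
& = \int_{[0,x]} y \, \dd U(y) = x U(x) - W(x).
\end{split}
\]
With $\varepsilon$ and $x_0$ as in \eqref{eq:eps},
\[
\mu(y) \geq (\alpha - \varepsilon) m(y) - x_0 \overline F(y)
\quad \text{for all } y \geq 0.
\]
Indeed, this follows from \eqref{eq:eps} if $y \geq x_0$, and from
$y \overline F(y) \leq x_0 \overline F(y)$ otherwise. Convolving with $R$,
we obtain
\[
(x + x_0) U(x) \geq (1 + \alpha - \varepsilon) W(x).
\]
Thus $\limsup_{x \to \infty} W(x)/(x U(x)) \leq 1/(1+\alpha)$. It remains to
note that $A(x) = u_x(1) W(x)/(x U(x))$ and $u_x(1) \leq 2$.
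\end{proof}

\begin{step} \label{st:upper2}
We have
\[
A(x) \leq \frac{c_\alpha}{1+\alpha} + o(1).
\]
\end{step}

\begin{proof}
For $s \in (0,1]$, apply Step~\ref{st:order} to the function equal to
$u_x(s-t)$ for $t \leq s$ and to $0$ for $t > s$. By \eqref{eq:conv},
\[
\int_0^s u_x(v) (s-v)^{-\alpha} \, \dd v \leq s + \delta_x.
\]
If $\alpha = 0$, take $s = 1$. If $\alpha > 0$, integrate against the
probability density $\alpha (1-s)^{\alpha-1}$ on $(0,1)$, which has mean
$1/(1+\alpha)$. Since
\[
\int_v^1 \alpha (1-s)^{\alpha-1} (s-v)^{-\alpha} \, \dd s
= \alpha \Gamma(\alpha) \Gamma(1-\alpha) = \frac{1}{c_\alpha},
\quad 0 \leq v < 1,
\]
the result is $A(x)/c_\alpha \leq 1/(1+\alpha) + \delta_x$.
\end{proof}

We now combine the bounds. By \eqref{eq:alpha} there is a sequence
$x_n \to \infty$ with $f_{x_n}(1) \to 1$, and then $u_{x_n}(1) \to c$ by
\eqref{eq:product}. Steps~\ref{st:lower} and~\ref{st:upper1} show that
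$u_{x_n} \to c t^\alpha$ in $L^2(0,1)$. The functions are monotone and the
limit is continuous, so the convergence holds at every point of $(0,1)$.
In view of \eqref{eq:product},
\begin{equation} \label{eq:limit}
u_x(t) \to c t^\alpha \quad \text{and} \quad f_x(t) \to t^{-\alpha},
\qquad t \in (0,1),
\end{equation}
along $x = x_n$. By \eqref{eq:mass} and Scheff\'e's lemma,
$f_{x_n} \to t^{-\alpha}$ also in $L^1(0,1)$. As $u_x \leq 2$, we may pass to
the limit in \eqref{eq:conv} with $s = 1$, and find
\[
1 = c \int_0^1 t^{-\alpha} (1-t)^\alpha \, \dd t = \frac{c}{c_\alpha}.
\]

Now that $c = c_\alpha$, Steps~\ref{st:lower} and~\ref{st:upper2} show that
$u_x \to c t^\alpha$ in $L^2(0,1)$ as $x \to \infty$ through all real values.
Hence \eqref{eq:limit} holds without restriction on $x$. Given $\lambda > 0$,
pick $t \in (0,1)$ with $\lambda t < 1$. Then
\[
\frac{\overline F(\lambda x)}{\overline F(x)}
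= \frac{f_{x/t}(\lambda t)}{f_{x/t}(t)} \to \lambda^{-\alpha}
\quad \text{as } x \to \infty,
\]
and the proof of the Theorem is complete. \qed

\bigskip

\noindent \textbf{AI declaration.}
This note, including its proof, was produced by the AI model Claude.
The theorem is Kevei's, and the ideas taken from earlier work are listed at
the end of Section~1.

\end{document}
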